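\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\O{\Omega}
\def\eps{\epsilon}
\def\ov{\overline}
\def\bc{{\boldsymbol c}}
\def\bb{{\boldsymbol b}}
\def\bmu{{\boldsymbol\mu}}
\def\bW{{\boldsymbol W}}
\def\bt{{\boldsymbol t}}
\def\Aa{\mathcal A}
\def\Bb{\mathcal B}
\def\Ee{\mathcal E}
\def\Hh{\mathcal H}
\def\Ii{\mathcal I}
\def\Mm{\mathcal M}
\def\Ss{\mathcal S}
\def\Uu{\mathcal U}
\def\Dd{\mathfrak D}
\def\Dir{\mathcal E_{\rm Dir}}
\def\one{\mathbf 1}

\begin{document}

\title[Energy identity for a multiphase degenerate Cahn-Hilliard model]
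{Energy identity and strong convergence of the JKO scheme for a multiphase degenerate Cahn-Hilliard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the degenerate Cahn-Hilliard model for an incompressible mixture in which each phase has its own flux. Canc\`es, Matthes and Nabet proved that suitably selected Wasserstein minimizing movements converge to a weak solution, for two phases with finite initial energy in a convex domain of dimension at most three. We remove these restrictions: the number of phases, the dimension and the choice of minimizers are arbitrary, the domain is Lipschitz, and the initial state is only measurable. Moreover, along a subsequence, the convergence is strong: uniformly in time in $H^1$ for the concentrations, in $L^3$ for their Laplacians, and in $L^2$ for the potentials and the fluxes. Every weak solution with finite dissipation satisfies the energy identity. The proofs rest on a Bernis-type inequality for linearly degenerate mobilities in any dimension, and on the resulting chain rule for the Dirichlet energy, which also applies to the classical degenerate Cahn-Hilliard equation.
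\end{abstract}

\maketitle

\section{Motivation and setting of the problem}

\subsection{Introduction}
This paper is about the system
\begin{subequations}\label{eq:syst}
\begin{align}
\p_t c_i-\nabla\cdot\big(m_ic_i\nabla(\mu_i+\Psi_i)\big)&=m_i\theta_i\Delta c_i,\\
c_1+\dots+c_N&=1,\label{eq:constraint}\\
\mu_i&=-\alpha_i\Delta c_i+\p_iG(\bc)+p,\label{eq:mu}
\end{align}
\end{subequations}
for the volume fractions $\bc=(c_1,\dots,c_N)$ and the chemical potentials $\bmu=(\mu_1,\dots,\mu_N)$ of $N\ge2$ phases. The pressure $p$ enforces \eqref{eq:constraint}. The system is posed in a bounded connected Lipschitz open set $\O\subset\R^d$, $d\ge1$, with no-flux conditions, homogeneous Neumann conditions on the $c_i$, and an initial state $\bc^0$. Throughout,
\be\label{eq:hyp}
\alpha_i>0,\qquad m_i>0,\qquad\theta_i\ge0,\qquad\Psi_i\in H^1(\O),\qquad G\in C^2(\R^N).
\ee
For $N=2$ and $G(\bc)=\chi c_1c_2$, eliminating $p$ gives $\mu_1-\mu_2=-\alpha\Delta c_1+\chi(1-2c_1)$ with $\alpha=\alpha_1+\alpha_2$. This is the model of E and Palffy-Muhoray \cite{EPM} and Otto and E \cite{OE}.

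Canc\`es, Matthes and Nabet \cite{CMN} constructed weak solutions of that model by the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}. They assume that $\O$ is convex, that $d\le3$ and that $\bc^0\in H^1$, and they select particular minimizers when a phase vanishes somewhere. The second derivatives, the potentials and the fluxes converge weakly, and it is not shown that the limit loses energy at the rate prescribed by the gradient structure.

Theorem \ref{thm:main} below dispenses with these assumptions and makes the convergences strong. Theorem \ref{thm:energy} establishes the exact energy balance, for all weak solutions with finite dissipation and not only for the limits of the scheme. Both are stated in Section \ref{sec:JKO} and proved in Section \ref{sec:proof}.

\subsection{Energy, potentials and dissipation}\label{ssec:energy}
Unmarked integrals are over $\O$, and $\|\cdot\|_q$ is the norm of $L^q(\O)$. The letter $C$ stands for constants depending only on $\O$, $N$ and the data \eqref{eq:hyp}. We denote by $\Delta$ the Neumann Laplacian: $u\in D(\Delta)$ and $\Delta u=f$ mean that $u\in H^1$, $f\in L^2$ and $\int\nabla u\cdot\nabla\phi=-\int f\phi$ for all $\phi\in H^1$. We set
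\[
\Uu=\{u\in D(\Delta)\;|\;0\le u\le1\}.
\]
Functions in $\Uu$ belong to $H^2_{\rm loc}(\O)$, but not necessarily to $H^2(\O)$. Their square roots are in $H^1$, see Lemma \ref{lem:Hardy}.

The initial state is any measurable $\bc^0:\O\to[0,1]^N$ satisfying \eqref{eq:constraint} and $\int c_i^0>0$. Let $\Aa$ be the set of all such maps $\bc$ with $\int c_i=\int c_i^0$ for every $i$. With $H(s)=s\log s-s+1$, the energy of $\bc\in\Aa$ is
\[
\Ee(\bc)=\Dir(\bc)+\int\Big(G(\bc)+\sum_i\big(\theta_iH(c_i)+\Psi_ic_i\big)\Big),\qquad
\Dir(\bc)=\sum_i\frac{\alpha_i}2\|\nabla c_i\|_2^2,
\]
and it is infinite if $\bc\notin H^1$. The integral term is bounded and $L^2$-continuous on $\Aa$. Adding a constant to $G$, we assume that it is nonnegative.

The gradient of $\mu_i$ is meaningful only where phase $i$ is present. Given $u\in H^1$ with $0\le u\le1$, let $\Hh(u)$ be the space of all $z\in L^2$ such that $uz\in W^{1,1}$ and
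\be\label{eq:defH}
\nabla(uz)=z\nabla u+\sqrt u\,\xi\qquad\text{for some }\xi\in L^2(\O)^d.
\ee
We always choose $\xi=0$ on $\{u=0\}$, and write $\xi=\sqrt u\,\nabla z$. Clearly $H^1\subset\Hh(u)$.

If $\bc\in\Aa\cap\Uu^N$, we denote by $\Mm(\bc)$ the set of all $\bmu$ satisfying \eqref{eq:mu} for some $p\in L^2$ and such that
\[
\mu_i\in\Hh(c_i)\ \text{ for all }i,\qquad\int\ov\mu=0,\quad\text{where }\ov\mu=\sum_ic_i\mu_i.
\]
For other $\bc\in\Aa$ we put $\Mm(\bc)=\emptyset$. The driving forces, the dissipation and the minimal dissipation are
\begin{gather*}
F_i(\bc,\bmu)=\sqrt{c_i}\,\nabla(\mu_i+\Psi_i)+2\theta_i\nabla\sqrt{c_i},\\
\Dd(\bc,\bmu)=\sum_im_i\|F_i(\bc,\bmu)\|_2^2,\qquad
\Ss(\bc)=\inf_{\bmu\in\Mm(\bc)}\Dd(\bc,\bmu)\in[0,\infty].
\end{gather*}
Thus $F_i=0$ a.e.\ on $\{c_i=0\}$, the flux of phase $i$ is $-m_i\sqrt{c_i}F_i$, and formally $\frac d{dt}\Ee=-\Dd$.

\subsection{Comparison with earlier results}
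After \cite{CMN}, the two-phase model was approximated by finite volumes in \cite{CN}, and a variant with a singular gradient energy was solved in \cite{CM}. A second order multiphase problem with the same constraint is treated in \cite{CGM}. For the classical degenerate Cahn-Hilliard equation, in which the two fluxes are opposite, weak solutions go back to Elliott and Garcke \cite{EG}, and their variational construction to \cite{LMS}. In \cite{CMN,LMS}, compactness comes from the flow interchange technique of \cite{MMS}, which uses the convexity of $\O$. Murai \cite{Murai} recently extended this technique to smooth non-convex domains for certain nonlinear mobilities.

The closest results on the energy are \emph{inequalities}, for related models, obtained with De Giorgi's interpolation. This approach appears in Kroemer and Laux \cite{KL}. Gau, Hopf and Liero \cite{GHL} carry it out on smooth convex domains for a class of systems containing the classical equation. They point out that a chain rule giving the equality does not seem to be known for weak solutions. Heinze, Hopf and Liero \cite{HHL} prove the inequality for systems without volume constraint on smooth non-convex domains, and obtain strong convergence of the scheme when a regular and strictly positive solution exists. The idea of drawing compactness from the coercivity of the slope, instead of flow interchange, is found in \cite{GHL,HHL}, at the level of $H^2$.

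The chain rule requires more coercivity. We prove that
\be\label{eq:cubic-intro}
\int|\Delta\bc|^3\le C\big(1+\Ss(\bc)\big).
\ee
This is akin to the inequalities of Bernis \cite{Bernis} for the thin-film dissipation $\int u^n|\nabla\Delta u|^2$ in one dimension. Gr\"un's multidimensional version \cite{Grun} requires $2-\sqrt{8/(8+d)}<n<3$, which excludes the linear degeneracy $n=1$ of \eqref{eq:syst}. We derive \eqref{eq:cubic-intro} from a Hardy inequality. The latter replaces, on Lipschitz domains, the classical bounds of $|\nabla\sqrt u|^2$ by second derivatives of $u$ \cite{MK,LV}. The use of dissipation estimates to reach data of infinite energy is known for the thin-film equation, see \cite{DPG}.

\section{Minimizing movements, weak solutions and main results}\label{sec:JKO}

\subsection{The distance}
For $\bc,\hat\bc\in\Aa$, let $\bt_i$ be the optimal map from $c_i$ to $\hat c_i$ for the cost $|x-y|^2$, and set
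\[
\bW^2(\bc,\hat\bc)=\sum_iW_i^2(c_i,\hat c_i),\qquad W_i^2(c_i,\hat c_i)=\frac1{m_i}\int|\bt_i(x)-x|^2c_i(x)\,dx.
\]
The cost is the Euclidean one even if $\O$ is not convex. The distance $\bW$ metrizes the weak $L^2$ topology of $\Aa$, so $(\Aa,\bW)$ is compact. The facts about optimal transport that we use can be found in \cite[Chapters 1 and 5]{San}. The sublevel sets of $\Ee$ are compact in $L^2$. On these sets, convergence for $\bW$ is therefore equivalent to strong convergence in $L^2$.

\subsection{The scheme and the approximate solutions}
Given $\tau\in(0,1]$, choose successively \emph{any}
\be\label{eq:JKO}
\bc^n\in\operatorname*{argmin}_{\bc\in\Aa}\Big\{\Ee(\bc)+\frac1{2\tau}\bW^2(\bc,\bc^{n-1})\Big\},\qquad n\ge1.
\ee
Minimizers exist by the direct method, and they have finite energy. The discrete potentials are provided by the next lemma, whose proof is in Section \ref{ssec:EL}.

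\begin{lem}\label{lem:EL}
Let $\hat\bc\in\Aa$ and $\tau>0$. Let $\bc$ minimize $\Ee+\frac1{2\tau}\bW^2(\cdot,\hat\bc)$ on $\Aa$, and let $\bt_i$ be the optimal map from $c_i$ to $\hat c_i$. There is a unique $\bmu\in\Mm(\bc)$ such that
\be\label{eq:EL}
\tau m_iF_i(\bc,\bmu)=\sqrt{c_i}\,(\bt_i-{\rm id})\qquad\text{for all }i.
\ee
In particular, $\Ss(\bc)\le\Dd(\bc,\bmu)=\bW^2(\bc,\hat\bc)/\tau^2$.
\end{lem}

Let $\bmu^n$ be the potential associated in this way with $\bc^n$. The \emph{$\tau$-approximate solution} is defined by $\bc_\tau(0)=\bc^0$ and $(\bc_\tau,\bmu_\tau)(t)=(\bc^n,\bmu^n)$ for $(n-1)\tau<t\le n\tau$.

\subsection{Weak solutions}
We write $Q_{s,T}=\O\times(s,T)$.

\begin{Def}\label{def:weak}
A pair $(\bc,\bmu)$ is a \emph{weak solution with finite dissipation} of \eqref{eq:syst} if the following holds.
\begin{itemize}
\item \textbf{Concentrations:} $\bc\in C([0,\infty);L^2)$ takes its values in $\Aa$, and $\bc(0)=\bc^0$.
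\item \textbf{Potentials:} $\bmu:(0,\infty)\to L^2$ is measurable, and $\bmu(t)\in\Mm(\bc(t))$ for a.e.\ $t$.
\item \textbf{Dissipation:} $V_i:=-m_iF_i(\bc,\bmu)\in L^2(Q_{s,T})^d$ whenever $0<s<T<\infty$.
\item \textbf{Continuity equations:} for all $\phi\in H^1$ and $0<s<t$,
\be\label{eq:CE}
\int\big(c_i(t)-c_i(s)\big)\phi=\int_s^t\!\!\int\sqrt{c_i}\,V_i\cdot\nabla\phi.
\ee
\end{itemize}
\end{Def}

\begin{thm}[Strong convergence of the scheme]\label{thm:main}
Let $d\ge1$ and $N\ge2$, let $\O\subset\R^d$ be a bounded connected Lipschitz open set, assume \eqref{eq:hyp}, and let $\bc^0$ be a measurable initial state. Every sequence of $\tau$-approximate solutions with $\tau\to0$ has a subsequence along which, for all $0<s<T<\infty$,
\begin{align}
&\sup_{s\le t\le T}\|\bc_\tau(t)-\bc(t)\|_{H^1}\to0,\label{eq:cv1}\\
&\Delta\bc_\tau\to\Delta\bc\quad\text{strongly in }L^3(Q_{s,T}),\label{eq:cv2}\\
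&\mu_{i,\tau}\to\mu_i,\quad\sqrt{c_{i,\tau}}\,\nabla\mu_{i,\tau}\to\sqrt{c_i}\,\nabla\mu_i,\quad F_i(\bc_\tau,\bmu_\tau)\to F_i(\bc,\bmu)\quad\text{strongly in }L^2(Q_{s,T}),\label{eq:cv3}
\end{align}
where $(\bc,\bmu)$ is a weak solution with finite dissipation. If $\bc^0\in H^1$, one can take $s=0$, here and in Definition \ref{def:weak}.
\end{thm}

\begin{thm}[Energy and entropy identities]\label{thm:energy}
Under the same assumptions, let $(\bc,\bmu)$ be any weak solution with finite dissipation. Then $\bc\in C((0,\infty);H^1)$, and for all $0<s<t$,
\begin{align}
\Ee(\bc(t))+\int_s^t\Dd(\bc,\bmu)\,dr&=\Ee(\bc(s)),\label{eq:EDE}\\
\sum_i\frac1{m_i}\int H(c_i(t))+\int_s^t\Ii(\bc)\,dr&=\sum_i\frac1{m_i}\int H(c_i(s)),\label{eq:entropy}
\end{align}
where
\[
\Ii(\bc)=\sum_i\Big(\alpha_i\|\Delta c_i\|_2^2+4\theta_i\|\nabla\sqrt{c_i}\|_2^2-\int\big(\Psi_i+\p_iG(\bc)\big)\Delta c_i\Big).
\]
Moreover, with constants independent of $\bc^0$,
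\be\label{eq:reg}
\Ee(\bc(t))\le C(1+t^{-1/2}),\qquad
\int_s^t\big(\|\Delta\bc\|_3^3+\|\ov\mu\|_{H^1}^2+\|\bmu\|_2^2\big)dr\le C\big(t-s+\Ee(\bc(s))\big).
\ee
If $\Dd(\bc,\bmu)$ is integrable near $t=0$, then $\bc\in C([0,\infty);H^1)$ and one can take $s=0$.
\end{thm}

\begin{rem}
If $\O$ is convex, \eqref{eq:cv1} and \eqref{eq:cv2} give strong convergence in $L^3(s,T;H^2)$. If $\p\O$ is $C^{1,1}$, they give it in $L^3(s,T;W^{2,3})$, see \cite[Chapters 2 and 3]{Gri}. Hence Theorem \ref{thm:main} implies all the convergences in the main theorem of \cite{CMN}.

Definition \ref{def:weak} asks for $\sqrt{c_i}\,\nabla\mu_i$, rather than $c_i\nabla\mu_i$ as in \cite{CMN}, to be square integrable. This is needed for \eqref{eq:EDE} to make sense. We do not prove uniqueness, and we do not know whether the extraction of a subsequence can be avoided.
\end{rem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:energy}}\label{sec:proof}

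Time plays no role in Sections \ref{ssec:Hardy}--\ref{ssec:stab}, where we prove \eqref{eq:cubic-intro} and study the dissipation. Section \ref{ssec:chain} contains the chain rule and the proof of Theorem \ref{thm:energy}. The scheme is analysed in Sections \ref{ssec:EL} and \ref{ssec:apriori}, and the limit $\tau\to0$ is taken in Section \ref{ssec:conv}.

\subsection{A Hardy inequality}\label{ssec:Hardy}
Let $P_t=e^{t\Delta}$, with kernel $p_t$. A bounded Lipschitz domain is uniform, and its inner distance is comparable to the Euclidean one. The Neumann heat equation therefore satisfies the scale invariant parabolic Harnack inequality. We use two standard consequences, the Gaussian bound and the H\"older estimate, see \cite[Chapters 2 and 3]{GSC}. For some $\gamma>0$, all $t>0$ and all $x,y\in\O$,
\begin{align}
p_t(x,y)&\le C\min(t,1)^{-d/2}e^{-|x-y|^2/(Ct)},\label{eq:Gauss}\\
|P_tu(x)-P_tu(y)|&\le C\Big(\frac{|x-y|}{\sqrt t}\Big)^\gamma P_{2t}u(y)\qquad\text{if }u\ge0\text{ and }|x-y|\le\sqrt t.\label{eq:Holder}
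\end{align}
Let $Mf$ be the Hardy-Littlewood maximal function of $|f|$ extended by zero. The operator $M$ is sublinear and bounded on $L^2$ and $L^3$, and $|f|\le Mf$ a.e. From \eqref{eq:Gauss} and the boundedness of $\O$,
\be\label{eq:PM}
P_t|f|(x)\le C\,Mf(x')\qquad\text{for }x,x'\in\O\text{ with }|x-x'|\le\sqrt t.
\ee

\begin{lem}\label{lem:Hardy}
If $u\in\Uu$, then $\sqrt u\in H^1$. For each $\eps>0$ there is $C_\eps$, depending only on $\eps$ and $\O$, such that for all $u\in\Uu$ and $z\in H^1\cap L^\infty$,
\be\label{eq:Hardy}
\int z^2|\nabla\sqrt u|^2\le\eps\int u|\nabla z|^2+C_\eps\int z^2M(\Delta u).
\ee
\end{lem}

\begin{proof}
It suffices to prove \eqref{eq:Hardy} for $u_\delta=P_\delta u+\delta$, uniformly in $\delta\in(0,1)$. Indeed, $\Delta u_\delta=P_\delta\Delta u\to\Delta u$ in $L^2$ as $\delta\to0$, so the right-hand side converges. The case $z=1$ then shows that $\sqrt{u_\delta}\rightharpoonup\sqrt u$ in $H^1$, and the left-hand side is weakly lower semicontinuous.

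We drop the index $\delta$. Thus $u\ge\delta$, the functions $u$ and $f=\Delta u$ are bounded and continuous, and
\be\label{eq:Duhamel}
u(x)=P_tu(x)-\int_0^tP_sf(x)\,ds\qquad\text{for all }x\in\O,\ t>0.
\ee
Let $\rho(x,y)$ be the infimum of the line integral of $\sqrt{Mf}$ over the polygonal paths in $\O$ joining $x$ and $y$.

\emph{Step 1: a Harnack inequality.} We claim that for each $\eta\in(0,1)$ there is $K=K(\eta,\O)$ with
\be\label{eq:Harnack}
\sqrt{u(x)}\le e^\eta\big(\sqrt{u(y)}+K\rho(x,y)\big)\qquad\text{for all }x,y\in\O.
\ee
Let $R=|x-y|>0$, $\Lambda\ge1$, $t=\Lambda^2R^2$ and $I=\int_0^{2t}P_s|f|\,ds$. By \eqref{eq:Duhamel} we have $P_{2t}u(y)\le u(y)+I(y)$. Hence \eqref{eq:Duhamel} and \eqref{eq:Holder} give
\[
u(x)\le(1+C\Lambda^{-\gamma})\,u(y)+C\big(I(x)+I(y)\big).
\]
Take a path $\omega$ from $x$ to $y$, parametrized by arc length. Its length is at least $R$. For $0<r\le R$, let $h(r)$ be the infimum of $\sqrt{Mf}$ on $\omega([0,r])$. By \eqref{eq:PM}, $P_{2\Lambda^2r^2}|f|(x)\le Ch(r)^2$. Since $h$ is nonincreasing, $rh(r)\le\int_0^Rh$. The substitution $s=2\Lambda^2r^2$ yields
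\[
I(x)\le C\Lambda^2\int_0^Rrh(r)^2dr\le C\Lambda^2\Big(\int_0^Rh(r)\,dr\Big)^2\le C\Lambda^2\Big(\int_\omega\sqrt{Mf}\Big)^2.
\]
Thus $I(x)\le C\Lambda^2\rho(x,y)^2$, and likewise for $I(y)$. Choosing $\Lambda$ with $1+C\Lambda^{-\gamma}\le e^{2\eta}$ proves \eqref{eq:Harnack}.

\emph{Step 2: a substitute for $\sqrt u$.} Set
\[
w(x)=\inf_{y\in\O}\big(\sqrt{u(y)}+K\rho(x,y)\big).
\]
By \eqref{eq:Harnack}, $w\le\sqrt u\le e^\eta w$. The increment of $w$ along a segment in $\O$ is at most the integral of $K\sqrt{Mf}$ over that segment. So $w$ is locally Lipschitz. Differentiating along almost every line, for a countable dense set of directions, we get $|\nabla w|\le K\sqrt{Mf}$ a.e. Consequently $\ell=\log(\sqrt u/w)$ belongs to $H^1$, and $0\le\ell\le\eta$.

\emph{Step 3: conclusion.} Write $X=\int z^2|\nabla\sqrt u|^2$, $Y=\int z^2Mf$ and $Z=\int u|\nabla z|^2$, all of which are finite. Testing $\Delta u=f$ with $z^2\ell$ gives
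\[
2X=\int z^2\frac{\nabla u\cdot\nabla w}w-2\int\ell z\nabla z\cdot\nabla u-\int fz^2\ell
\le2eK\sqrt{XY}+4\eta\sqrt{XZ}+Y.
\]
Young's inequality leads to $X\le8\eta^2Z+(2e^2K^2+1)Y$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Calculus with weighted gradients}
Let $T_k(s)=\max(-k,\min(s,k))$.

\begin{lem}\label{lem:calc}
Let $u,v\in H^1$ take their values in $[0,1]$, and let $z\in\Hh(u)$.
\begin{enumerate}[(i)]
\item One has $z\in\Hh(uv)$ and $\sqrt{uv}\,\nabla z=\sqrt v\,(\sqrt u\,\nabla z)$.
\item If $g$ is Lipschitz and piecewise $C^1$, then $g(z)\in\Hh(u)$ and $\sqrt u\,\nabla g(z)=g'(z)\sqrt u\,\nabla z$.
\item If $\sqrt u\in H^1$, there are $z_n\in H^1\cap L^\infty$ with $|z_n|\le|z|$, $z_n\to z$ a.e.\ on $\{u>0\}$, and $\sqrt u\,\nabla z_n\to\sqrt u\,\nabla z$ in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The Leibniz rule holds for the product of $uz\in W^{1,1}\cap L^2$ with a function in $H^1\cap L^\infty$. Multiplying by $v$ gives (i). Multiplying by $1/\max(u,\delta)$ shows that $z^\delta=\min(u/\delta,1)\,z$ is in $W^{1,1}$, with
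\be\label{eq:zdelta}
\nabla z^\delta=\frac{\sqrt u}{\max(u,\delta)}\,\xi+\one_{\{0<u<\delta\}}\frac{z\nabla u}\delta,\qquad\xi=\sqrt u\,\nabla z.
\ee
The field $\nabla(ug(z^\delta))=g(z^\delta)\nabla u+g'(z^\delta)u\nabla z^\delta$ is dominated by a multiple of $(1+|z|)|\nabla u|+|\xi|$. As $\delta\to0$, it tends a.e.\ to $g(z)\nabla u+g'(z)\sqrt u\,\xi$. This is (ii).

If $z$ is bounded, \eqref{eq:zdelta} shows that $z^\delta\in H^1\cap L^\infty$ and
\[
|\sqrt u\,\nabla z^\delta-\xi|\le\one_{\{0<u<\delta\}}\big(|\xi|+2|z||\nabla\sqrt u|\big),
\]
which tends to $0$ in $L^2$. For general $z$, apply this to $T_kz$, use (ii), and take a diagonal sequence.
\end{proof}

The freedom to take $\eps$ small in \eqref{eq:Hardy} allows us to handle two weights at once.

\begin{lem}\label{lem:two}
Let $u,v\in\Uu$, $z\in\Hh(uv)$ and $\eps>0$. Then
\begin{gather}
\int z^2\big(v|\nabla\sqrt u|^2+u|\nabla\sqrt v|^2\big)\le\eps\|\sqrt{uv}\,\nabla z\|_2^2+C_\eps\int z^2\big(M(\Delta u)+M(\Delta v)\big),\label{eq:Hardy2}\\
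\int z\,(u\Delta v-v\Delta u)=2\int\big(\sqrt v\,\nabla\sqrt u-\sqrt u\,\nabla\sqrt v\big)\cdot\sqrt{uv}\,\nabla z.\label{eq:Green}
\end{gather}
\end{lem}

\begin{proof}
Suppose first that $z\in H^1\cap L^\infty$. Testing $\Delta v$ with $uz$ and $\Delta u$ with $vz$ gives \eqref{eq:Green}. Let $X<\infty$ be the left-hand side of \eqref{eq:Hardy2}, and let $Y$ be the last integral there. Applying \eqref{eq:Hardy} to the pairs $(u,\sqrt v\,z)$ and $(v,\sqrt u\,z)$, we obtain
\[
X\le4\eps\|\sqrt{uv}\,\nabla z\|_2^2+2\eps X+C_\eps Y.
\]
For $\eps\le1/4$, this is \eqref{eq:Hardy2} with $8\eps$ in place of $\eps$.

The general case follows from Lemma \ref{lem:calc}(iii) with the weight $uv$, by Fatou's lemma and dominated convergence. The set $\{uv=0\}$ does not contribute, because $\nabla\sqrt u$ and $\Delta u$ vanish a.e.\ on $\{u=0\}$, and similarly for $v$.
\end{proof}

\subsection{The cubic estimate}
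For $\bc\in\Aa\cap\Uu^N$ we set
\[
a_i=-\alpha_i\Delta c_i,\qquad a_{ij}=a_i-a_j,\qquad y_i=\sum_jc_ja_{ij}=a_i-\sum_jc_ja_j.
\]
If $a_{ij}\in\Hh(c_ic_j)$ for all $i,j$, we define
\[
\Bb(\bc)=\sum_{i,j}\|\sqrt{c_ic_j}\,\nabla a_{ij}\|_2^2.
\]
In all other cases $\Bb(\bc)=\infty$. Note that $\Bb$ does not involve the pressure.

\begin{prop}\label{prop:cubic}
If $\Bb(\bc)<\infty$, then $y_i\in\Hh(c_i)$ and
\be\label{eq:cubic}
\|\Delta\bc\|_3^3+\sum_{i,j}\|a_{ij}\sqrt{c_j}\,\nabla\sqrt{c_i}\|_2^2+\sum_i\|\sqrt{c_i}\,\nabla y_i\|_2^2+\sum_i\|\nabla\sqrt{c_i}\|_2^6\le C\Bb(\bc).
\ee
Moreover, the function $\Gamma(\bc)=-\sum_{i,j}c_j|a_{ij}|a_{ij}\Delta c_i$ satisfies $|\Delta\bc|^3\le C\,\Gamma(\bc)$ a.e., and
\be\label{eq:Gamma}
\int\Gamma(\bc)=4\sum_{i,j}\int|a_{ij}|\sqrt{c_j}\,\nabla\sqrt{c_i}\cdot\sqrt{c_ic_j}\,\nabla a_{ij}.
\ee
\end{prop}

\begin{proof}
Since $\Delta\bc$ is only known to be in $L^2$, we truncate. For $k>0$, let
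\[
g(s)=2\int_0^s\min(|r|,k)\,dr,\qquad\Phi(s)=s^2\min(s,k),\qquad\Gamma_k=-\sum_{i,j}c_j\,g(a_{ij})\Delta c_i.
\]
The constants below do not depend on $k$. Apply \eqref{eq:Green} with $u=c_i$, $v=c_j$, $z=g(a_{ij})$, and sum over $i,j$. As $g$ is odd, we find
\be\label{eq:Gammak}
\int\Gamma_k=4\sum_{i,j}\int|T_ka_{ij}|\sqrt{c_j}\,\nabla\sqrt{c_i}\cdot\sqrt{c_ic_j}\,\nabla a_{ij}.
\ee

On at least half of any interval of length $|a|$, one has $|r|\ge|a|/4$. Hence $a\,(g(a+b)-g(b))\ge\frac14\Phi(|a|)$ for all $a,b\in\R$. Using $\sum_i\Delta c_i=0$ and $\sum_jc_j=1$, we deduce that
\be\label{eq:coercive}
\Gamma_k=\sum_jc_j\sum_i\frac{a_i}{\alpha_i}\big(g(a_i-a_j)-g(-a_j)\big)\ge\sum_i\frac{\Phi(|a_i|)}{4\alpha_i}\ge\frac1C\,\Phi(|\Delta\bc|).
\ee
The last step uses $\Phi(\lambda s)\le\lambda^3\Phi(s)$ for $\lambda\ge1$. Put
\[
A_k=\int\Phi(|\Delta\bc|)<\infty,\qquad X_k=\sum_{i,j}\|(T_ka_{ij})\sqrt{c_j}\,\nabla\sqrt{c_i}\|_2^2.
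\]
By \eqref{eq:Gammak} and \eqref{eq:coercive}, $A_k\le C\sqrt{X_k\,\Bb(\bc)}$. On the other hand, \eqref{eq:Hardy2} with $z=T_ka_{ij}$ gives
\[
X_k\le\Bb(\bc)+C\int\min(|\Delta\bc|,k)^2M(\Delta\bc)\le\Bb(\bc)+C\int\Phi\big(M(\Delta\bc)\big).
\]
The convex function $\psi(s)=\int_0^s\min(r,k)^{1/2}dr$ satisfies $\frac23\sqrt\Phi\le\psi\le\sqrt\Phi$ on $[0,\infty)$, and $\psi(Mf)\le M(\psi(|f|))$ by Jensen's inequality. Since $M$ is bounded on $L^2$, the last integral is at most $CA_k$. So $X_k\le\Bb(\bc)+CA_k$, and therefore $A_k+X_k\le C\Bb(\bc)$.

Letting $k\to\infty$ bounds the first two terms of \eqref{eq:cubic}. The assertions on $\Gamma$ then follow from \eqref{eq:coercive} and, by dominated convergence, from \eqref{eq:Gammak}. Next, differentiating $c_iy_i=\sum_jc_ic_ja_{ij}$ shows that $y_i\in\Hh(c_i)$ with
\[
\sqrt{c_i}\,\nabla y_i=\sum_j\sqrt{c_j}\,\big(\sqrt{c_ic_j}\,\nabla a_{ij}+2a_{ij}\sqrt{c_i}\,\nabla\sqrt{c_j}\big).
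\]
This bounds the third term. Finally, \eqref{eq:Hardy} with $z=1$ gives $\|\nabla\sqrt{c_i}\|_2^2\le C\|\Delta\bc\|_3$.
\end{proof}

\begin{coro}\label{cor:M}
The set $\Mm(\bc)$ is nonempty if and only if $\Bb(\bc)<\infty$. In this case it consists of the potentials
\be\label{eq:param}
\mu_i=y_i+\p_iG(\bc)+q,\qquad q\in H^1,\qquad\int\ov\mu=0,
\ee
and each of them is determined by its forces $(F_i(\bc,\bmu))_i$. One has $\Ss(\bc)\le C(1+\Bb(\bc))$, and for all $\bmu\in\Mm(\bc)$,
\begin{gather}
\Bb(\bc)+\Ee(\bc)^3+\|q\|_{H^1}^2+\|\ov\mu\|_{H^1}^2+\|\bmu\|_2^2+\sum_i\|\sqrt{c_i}\,\nabla\mu_i\|_2^2\le C_0\big(1+\Dd(\bc,\bmu)\big),\label{eq:bounds}\\
2\sum_i\int F_i(\bc,\bmu)\cdot\nabla\sqrt{c_i}=\Ii(\bc),\label{eq:I}
\end{gather}
where $C_0$ has the same dependence as $C$.
\end{coro}

\begin{proof}
Let $\bmu\in\Mm(\bc)$ and $\nu_i=\mu_i-\p_iG(\bc)=a_i+p\in\Hh(c_i)$. By Lemma \ref{lem:calc}(i), $a_{ij}=\nu_i-\nu_j\in\Hh(c_ic_j)$ and
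\be\label{eq:aij}
\sqrt{c_ic_j}\,\nabla a_{ij}=\sqrt{c_j}\,(\sqrt{c_i}\,\nabla\nu_i)-\sqrt{c_i}\,(\sqrt{c_j}\,\nabla\nu_j).
\ee
So $\Bb=\Bb(\bc)$ is finite. Since $|\nabla c_i|\le2|\nabla\sqrt{c_i}|$, the definition of $F_i$ and \eqref{eq:cubic} give $\Ee(\bc)\le C(1+\Bb^{1/3})$ and
\[
\Bb\le C\sum_i\|\sqrt{c_i}\,\nabla\nu_i\|_2^2\le C\big(\Dd(\bc,\bmu)+1+\Bb^{1/3}\big).
\]
This bounds the first two terms and the last term of \eqref{eq:bounds}.

The function $q=\nu_i-y_i$ does not depend on $i$, and it lies in every $\Hh(c_i)$. Summing \eqref{eq:defH} over the weights $c_i$ gives $\nabla q=\sum_i\sqrt{c_i}\,(\sqrt{c_i}\,\nabla\nu_i-\sqrt{c_i}\,\nabla y_i)\in L^2$. As $\ov\mu=q+\sum_ic_i\p_iG(\bc)$ has mean zero, the Poincar\'e inequality completes the proof of \eqref{eq:bounds}.

Conversely, if $\Bb(\bc)<\infty$, the potentials \eqref{eq:param} belong to $\Mm(\bc)$ by Proposition \ref{prop:cubic}, and a constant $q$ gives the bound on $\Ss$. If two of them have the same forces, then $\sqrt{c_i}\,\nabla(q-q')=0$ for all $i$. So $q-q'$ is constant, and it vanishes by the normalization.

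Finally, \eqref{eq:Green} with $u=c_i$, $v=1$, $z=\nu_i$ yields
\[
2\sum_i\int\nabla\sqrt{c_i}\cdot\sqrt{c_i}\,\nabla\nu_i=-\sum_i\int(a_i+p)\Delta c_i=\sum_i\alpha_i\|\Delta c_i\|_2^2,
\]
from which \eqref{eq:I} follows.
\end{proof}

Estimates \eqref{eq:cubic} and \eqref{eq:bounds} prove \eqref{eq:cubic-intro}.

\subsection{Stability of the dissipation}\label{ssec:stab}

\begin{lem}\label{lem:stab}
\begin{enumerate}[(a)]
\item The functional $\Ss$ is lower semicontinuous on $\Aa$ for the strong $L^2$ topology. The infimum defining $\Ss(\bc)$ is attained when it is finite.
\item Let $\bc^n\to\bc$ in $L^2$, $\bmu^n\in\Mm(\bc^n)$ and $\bmu\in\Mm(\bc)$. Assume that $F_i(\bc^n,\bmu^n)\to F_i(\bc,\bmu)$ in $L^2$ for all $i$. Then $\Delta\bc^n\to\Delta\bc$ in $L^3$, and $\mu_i^n\to\mu_i$ and $\sqrt{c_i^n}\,\nabla\mu_i^n\to\sqrt{c_i}\,\nabla\mu_i$ in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
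(a) Let $\bc^n\to\bc$ in $L^2$, and let $\bmu^n\in\Mm(\bc^n)$ have bounded dissipation. By \eqref{eq:cubic} and \eqref{eq:bounds}, $\bc\in\Uu^N$, and $\Delta\bc^n\rightharpoonup\Delta\bc$ and $\nabla\sqrt{c_i^n}\rightharpoonup\nabla\sqrt{c_i}$ in $L^2$. The inequality
\be\label{eq:interp}
\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2,\qquad u\in D(\Delta),
\ee
shows that $\bc^n\to\bc$ in $H^1$. Along a subsequence, $\bmu^n\rightharpoonup\bmu'$ and $\sqrt{c_i^n}\,\nabla\mu_i^n\rightharpoonup\xi_i$ in $L^2$. Passing to the limit in \eqref{eq:defH} gives $\nabla(c_i\mu_i')=\mu_i'\nabla c_i+\sqrt{c_i}\,\xi_i$. Hence $\bmu'\in\Mm(\bc)$, and $F_i(\bc,\bmu')$ is the weak limit of $F_i(\bc^n,\bmu^n)$ multiplied by $\one_{\{c_i>0\}}$. It follows that $\Dd(\bc,\bmu')\le\liminf\Dd(\bc^n,\bmu^n)$ along the subsequence. This proves both claims, the second one by taking $\bc^n=\bc$.

(b) Now $\bmu'$ and $\bmu$ have the same forces, so $\bmu'=\bmu$ and $\bmu^n\rightharpoonup\bmu$. By \eqref{eq:I}, $\Ii(\bc^n)\to\Ii(\bc)$. The terms of $\Ii$ containing $\Psi_i+\p_iG$ converge, and each of the others is weakly lower semicontinuous. So each term converges. Therefore $\Delta\bc^n$ and $\theta_i\nabla\sqrt{c_i^n}$ converge strongly in $L^2$. The same is then true of $\sqrt{c_i^n}\,\nabla\mu_i^n$ by the definition of $F_i$, and of $\bmu^n$ by \eqref{eq:param}, because $q^n$ is bounded in $H^1$.

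To reach $L^3$ we use \eqref{eq:Gamma}. The factor $\sqrt{c_i^nc_j^n}\,\nabla a_{ij}^n$ converges strongly in $L^2$ by \eqref{eq:aij}. The factor $|a_{ij}^n|\sqrt{c_j^n}\,\nabla\sqrt{c_i^n}$ converges in distributions to the corresponding expression for $\bc$. It is bounded in $L^2$ by \eqref{eq:cubic}, so it converges weakly in $L^2$. Hence $\int\Gamma(\bc^n)\to\int\Gamma(\bc)$. The functions $\Gamma(\bc^n)$ are nonnegative and converge to $\Gamma(\bc)$ in measure, hence in $L^1$. Thus $|\Delta\bc^n|^3\le C\,\Gamma(\bc^n)$ is equi-integrable, and Vitali's theorem concludes the proof.
\end{proof}

\subsection{The chain rule and the energy identity}\label{ssec:chain}

\begin{prop}[Chain rule]\label{prop:chain}
Let $\bc:[t_1,t_2]\to\Aa$ and $V_i\in L^2(Q_{t_1,t_2})^d$ satisfy \eqref{eq:CE} for all $\phi\in H^1$ and $t_1\le s<t\le t_2$. Assume that $V_i=0$ on $\{c_i=0\}$ and that $\int_{t_1}^{t_2}\Ss(\bc)\,dt<\infty$. Then $\bc\in C([t_1,t_2];H^1)$, and the functions $\Ee(\bc)$ and $\int H(c_i)$ are absolutely continuous on $[t_1,t_2]$. For a.e.\ $t$ and all $\bmu\in\Mm(\bc(t))$,
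\be\label{eq:chain}
\frac d{dt}\Ee(\bc)=\sum_i\int V_i\cdot F_i(\bc,\bmu),\qquad\frac d{dt}\int H(c_i)=2\int V_i\cdot\nabla\sqrt{c_i}.
\ee
\end{prop}

\begin{proof}
By \eqref{eq:cubic} and \eqref{eq:bounds}, $\sqrt{c_i}$ and $c_i$ belong to $L^2(t_1,t_2;H^1)$. By \eqref{eq:CE}, $\p_tc_i\in L^2(t_1,t_2;(H^1)')$. Hence $\bc$ is continuous in $L^2$. Summing \eqref{eq:CE} over $i$ and using the separability of $H^1$, we get for a.e.\ $t$
\be\label{eq:divfree}
\sum_i\int\sqrt{c_i}\,V_i\cdot\nabla q=0\qquad\text{for all }q\in H^1.
\ee

\emph{Step 1: the lower order terms.} The usual mollification in time shows that $\int(G(\bc)+\sum_i\Psi_ic_i)$ is absolutely continuous, with derivative $\sum_i\int\sqrt{c_i}\,V_i\cdot\nabla(\p_iG(\bc)+\Psi_i)$. In the same way, for $\delta>0$,
\[
\frac d{dt}\int H(c_i+\delta)=2\int\frac{c_i}{c_i+\delta}\,V_i\cdot\nabla\sqrt{c_i}.
\]
Integrating in time and letting $\delta\to0$ gives the assertions on $\int H(c_i)$.

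\emph{Step 2: a weighted resolvent estimate.} For $\lambda>0$, let $R_\lambda=(1-\lambda\Delta)^{-1}$, which is a contraction of $L^3$. Fix a time at which $\Ss(\bc)<\infty$ and an index $i$, and put
\[
z=R_\lambda y_i-y_i=\lambda\Delta R_\lambda y_i,\qquad Y_\lambda=\sqrt{c_i}\,\nabla R_\lambda y_i,\qquad Y=\sqrt{c_i}\,\nabla y_i.
\]
Then $z\in\Hh(c_i)$ and $\|z\|_3\le C\|\Delta\bc\|_3$. Inequality \eqref{eq:Hardy2}, with $u=c_i$, $v=1$ and $\eps=1/16$, and H\"older's inequality give
\[
2\|z\nabla\sqrt{c_i}\|_2\le\tfrac12\|Y_\lambda-Y\|_2+C\|\Delta\bc\|_3^{3/2}<\infty.
\]
In particular $c_iz\in H^1$. Testing $\Delta R_\lambda y_i=z/\lambda$ with this function, we find
\[
\int Y_\lambda\cdot\big(Y_\lambda-Y+2z\nabla\sqrt{c_i}\big)=-\frac1\lambda\int c_iz^2\le0.
\]
So $\|Y_\lambda\|_2\le\|Y\|_2+2\|z\nabla\sqrt{c_i}\|_2$. Together with \eqref{eq:cubic} and \eqref{eq:bounds}, this yields
\be\label{eq:resolvent}
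\|Y_\lambda\|_2^2\le C\big(1+\Ss(\bc)\big)\qquad\text{for all }\lambda>0.
\ee
As $\lambda\to0$, $R_\lambda y_i\to y_i$ in $L^2$, so $\sqrt{c_i}\,Y_\lambda\to\sqrt{c_i}\,Y$ in distributions by \eqref{eq:defH}. Since $Y_\lambda$ and $Y$ vanish on $\{c_i=0\}$, we conclude that $Y_\lambda\rightharpoonup Y$ in $L^2$.

\emph{Step 3: the Dirichlet energy.} By the spectral theorem,
\[
\Ee_\lambda(\bc)=\sum_i\frac{\alpha_i}{2\lambda}\int c_i\,(c_i-R_\lambda c_i)
\]
increases to $\Dir(\bc)\in[0,\infty]$ as $\lambda\downarrow0$. The function $t\mapsto\Ee_\lambda(\bc(t))$ is absolutely continuous. For a.e.\ $t$ we have $\alpha_i(c_i-R_\lambda c_i)/\lambda=R_\lambda a_i$, and therefore
\[
\frac d{dt}\Ee_\lambda(\bc)=\sum_i\int\sqrt{c_i}\,V_i\cdot\nabla R_\lambda a_i=\sum_i\int V_i\cdot\sqrt{c_i}\,\nabla R_\lambda y_i.
\]
The second equality follows from \eqref{eq:divfree}, because $a_i-y_i$ does not depend on $i$. Integrate between a time $s$ at which $\bc(s)\in H^1$ and an arbitrary time $t$. Step 2 and the bound \eqref{eq:resolvent} allow us to use dominated convergence, and we obtain
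\[
\Dir(\bc(t))=\Dir(\bc(s))+\sum_i\int_s^t\!\!\int V_i\cdot\sqrt{c_i}\,\nabla y_i.
\]
Thus $\Dir(\bc)$ is finite and absolutely continuous. Since $\bc$ is continuous in $L^2$, it is continuous in $H^1$. Adding the terms of Step 1 proves \eqref{eq:chain} for the potential \eqref{eq:param} with constant $q$. By \eqref{eq:divfree}, it holds for every $\bmu\in\Mm(\bc(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Since $\Ss(\bc)\le\Dd(\bc,\bmu)$, Proposition \ref{prop:chain} applies on $[s,t]$ with $V_i=-m_iF_i$. This includes $s=0$ when $\Dd$ is integrable near $0$, since \eqref{eq:CE} then extends to $s=0$. We obtain the continuity in $H^1$, the identity \eqref{eq:EDE} and, by \eqref{eq:I}, the identity \eqref{eq:entropy}. The second bound in \eqref{eq:reg} follows from \eqref{eq:cubic}, \eqref{eq:bounds} and \eqref{eq:EDE}.

The function $e=\Ee(\bc)$ is nonincreasing, and $e'\le1-e^3/C_0$ by \eqref{eq:bounds}. If $e(t)^3\ge2C_0$, then $(e^{-2})'\ge1/C_0$ a.e.\ on $(0,t)$, so $e(t)^2\le C_0/t$. This gives the first bound in \eqref{eq:reg}.
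\end{proof}

The chain rule does not require the fluxes to be those of \eqref{eq:syst}, so it also covers the classical model.

\begin{coro}\label{cor:classical}
Let $\alpha>0$, $\chi\in\R$, and let $\eta\in C([0,1])$ be bounded above and below by positive multiples of $s(1-s)$. Let $u\in C([0,T];L^2)$ be such that $u\in\Uu$ and $\mu=-\alpha\Delta u+\chi(1-2u)\in\Hh(u(1-u))$ at a.e.\ time. Assume that $\sqrt{\eta(u)}\,\nabla\mu\in L^2(Q_{0,T})^d$ and that $\p_tu=\nabla\cdot(\eta(u)\nabla\mu)$ in $L^2(0,T;(H^1)')$, with no-flux conditions. Then for all $0\le s<t\le T$,
\[
\Big[\int\frac\alpha2|\nabla u|^2+\chi u(1-u)\Big]_s^t=-\int_s^t\!\!\int\eta(u)|\nabla\mu|^2.
\]
\end{coro}

\begin{proof}
We may assume that $u$ is not identically $0$ or $1$. Take $\bc=(u,1-u)$, $\alpha_i=\alpha/2$, $m_i=1$, $\theta_i=0$, $\Psi_i=0$ and $G=\chi c_1c_2$. Since $a_{12}=\mu-\chi(1-2u)$, the quantity $\Bb(\bc)$ is finite at a.e.\ time, and \eqref{eq:cubic} bounds it by a multiple of $\int\eta(u)|\nabla\mu|^2+\Bb(\bc)^{1/3}$. By Corollary \ref{cor:M}, $\Ss(\bc)\in L^1(0,T)$. Let $J=-\eta(u)\nabla\mu$, and set $V_1=J/\sqrt u$ and $V_2=-J/\sqrt{1-u}$ on $\{0<u<1\}$, and $V_i=0$ elsewhere. Proposition \ref{prop:chain} applies. As $\mu_1-\mu_2=\mu$, Lemma \ref{lem:calc}(i) gives $\sum_iV_i\cdot F_i=J\cdot\nabla\mu$.
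\end{proof}

\subsection{Euler-Lagrange equations}\label{ssec:EL}

\begin{proof}[Proof of Lemma \ref{lem:EL}]
Uniqueness is contained in Corollary \ref{cor:M}. We prove existence in three steps.

\emph{Step 1: linearization of the distance.} Let $K_i$ be the set of functions on $\ov\O$ with mean zero and Lipschitz constant at most ${\rm diam}(\O)/m_i$. It is convex and compact for uniform convergence. Put $\varphi^*(y)=\min_{x\in\ov\O}\big(\frac{|x-y|^2}{2m_i}-\varphi(x)\big)$, and
\[
\mathcal W_i(b)=\max_{\varphi\in K_i}\Big(\int\varphi\,b+\int\varphi^*\hat c_i\Big),\qquad b\in L^2.
\]
By Kantorovich duality, $\mathcal W_i(b_i)=\frac12W_i^2(b_i,\hat c_i)$ for $\bb\in\Aa$. The functional $\mathcal W_i$ is convex and Lipschitz on $L^2$. It is the Legendre transform of the convex lower semicontinuous function equal to $-\int\varphi^*\hat c_i$ on $K_i$ and to $+\infty$ elsewhere. Hence $\p\mathcal W_i(c_i)$ consists of the maximizers for $b=c_i$. Each maximizer $\varphi_i$ is a Kantorovich potential, so $\bt_i={\rm id}-m_i\nabla\varphi_i$ a.e.\ on $\{c_i>0\}$.

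All terms of the minimized functional are convex, except $\int G$. Comparing $\bc$ with $\bc+s(\bb-\bc)$ and letting $s\downarrow0$, we see that $\bc$ remains a minimizer when $\int G$ is replaced by its linearization at $\bc$. The sum rule for subdifferentials applies because the $\mathcal W_i$ are continuous. It provides $\varphi_i\in\p\mathcal W_i(c_i)$ such that $\bc$ minimizes on $\Aa$ the functional
\be\label{eq:lin}
\bb\mapsto\Dir(\bb)+\sum_i\int\big(\theta_iH(b_i)+h_ib_i\big),\qquad h_i=\frac{\varphi_i}\tau+\Psi_i+\p_iG(\bc)\in H^1.
\ee

\emph{Step 2: regularity.} The competitor $P_s\bc$ lies in $\Aa$, and $\int H(P_sc_i)\le\int H(c_i)$ by Jensen's inequality. Hence
\[
\sum_i\frac{\alpha_i}s\|P_sc_i-c_i\|_2^2\le\sum_i\alpha_i\int_0^s\|\p_rP_rc_i\|_2^2\,dr=\Dir(\bc)-\Dir(P_s\bc)\le\sum_i\|h_i\|_2\|P_sc_i-c_i\|_2.
\]
So $(P_sc_i-c_i)/s$ is bounded in $L^2$ as $s\to0$, which means that $c_i\in D(\Delta)$. By Lemma \ref{lem:Hardy}, $\sqrt{c_i}\in H^1$.

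\emph{Step 3: the potentials.} For $\phi\in C_c^\infty(\O)^N$, let $\zeta_i=c_i(\phi_i-\sum_jc_j\phi_j)$. Then $\sum_i\zeta_i=0$, and $|\zeta_i|$ is bounded by a multiple of $c_i$. If all the $\int\zeta_i$ vanish, then $\bc+s\zeta\in\Aa$ for small $|s|$, and differentiating \eqref{eq:lin} gives
\[
\sum_i\int_{\{c_i>0\}}\zeta_iw_i=0,\qquad w_i=a_i+h_i+\theta_i\log c_i.
\]
A linear form vanishing on the common kernel of finitely many others is a combination of them. So there are $\lambda_i\in\R$ with $\sum_i\int_{\{c_i>0\}}\zeta_i(w_i-\lambda_i)=0$ for \emph{all} $\phi$. Set $p=-\sum_jc_j(w_j-\lambda_j)\in L^2$, with $0\log0=0$. The last identity says that $w_i-\lambda_i+p=0$ a.e.\ on $\{c_i>0\}$. Thus $\nu_i=a_i+p\in L^2$ satisfies
\[
c_i\nu_i=c_i(\lambda_i-h_i)-\theta_ic_i\log c_i\qquad\text{a.e.\ in }\O.
\]
The right-hand side is in $W^{1,1}$, because $c_i\log c_i$ is a $C^1$ function of $\sqrt{c_i}$. Differentiation gives $\nabla(c_i\nu_i)=\nu_i\nabla c_i-c_i\nabla h_i-\theta_i\nabla c_i$. In other words,
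\[
\nu_i\in\Hh(c_i),\qquad\sqrt{c_i}\,\nabla\nu_i=-\sqrt{c_i}\,\nabla h_i-2\theta_i\nabla\sqrt{c_i}.
\]
After addition of a common constant, the functions $\mu_i=\nu_i+\p_iG(\bc)$ form an element of $\Mm(\bc)$. Its forces are $F_i=-\sqrt{c_i}\,\nabla\varphi_i/\tau$, which is \eqref{eq:EL}.
\end{proof}

\subsection{Energy and distance estimates}\label{ssec:apriori}
Write $E_n=\Ee(\bc^n)$ and $D_n=\Dd(\bc^n,\bmu^n)$. Minimality and Lemma \ref{lem:EL} give
\be\label{eq:step}
\frac\tau2D_n=\frac1{2\tau}\bW^2(\bc^n,\bc^{n-1})\le E_{n-1}-E_n.
\ee
Summing, and using the Cauchy-Schwarz inequality, we get for $0\le l<n$
\be\label{eq:sum}
\sum_{k>l}\tau D_k\le2E_l,\qquad\bW^2(\bc^n,\bc^l)\le2(n-l)\tau E_l.
\ee
The next lemma makes these bounds useful when $E_0=\infty$.

\begin{lem}\label{lem:smoothing}
For $n\ge1$ one has $E_n\le C\max(1,(n\tau)^{-1/2})$. If $n\tau\le1$, then $\bW(\bc^n,\bc^0)\le C(n\tau)^{1/4}$.
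\end{lem}

\begin{proof}
For $s\le1$ we have $\Ee(P_s\bc^0)\le C/s$. The transport plans $p_s(x,y)c_i^0(y)\,dx\,dy$ and \eqref{eq:Gauss} show that $\bW^2(P_s\bc^0,\bc^0)\le Cs$. Using this competitor with $s=\sqrt\tau$ in \eqref{eq:JKO}, we obtain $E_1\le C\tau^{-1/2}$ and $\bW(\bc^1,\bc^0)\le C\tau^{1/4}$.

Choose $K\ge1$, independent of $\tau$, with $K^2\ge4C_0$ and $E_1\le K\tau^{-1/2}$. Suppose that $n\ge2$ is the first index with $E_n>K\max(1,(n\tau)^{-1/2})$. Since $E_n\le E_{n-1}$, we must have $(n-1)\tau<1$, and so
\[
E_{n-1}\le K\big((n-1)\tau\big)^{-1/2}\le K(n\tau)^{-1/2}\Big(1+\frac1n\Big).
\]
On the other hand $E_n^3\ge2C_0$, so $D_n\ge E_n^3/(2C_0)$ by \eqref{eq:bounds}. Then \eqref{eq:step} gives
\[
E_{n-1}\ge E_n\Big(1+\frac{\tau E_n^2}{4C_0}\Big)>K(n\tau)^{-1/2}\Big(1+\frac1n\Big),
\]
a contradiction. This proves the first bound.

By \eqref{eq:sum}, it follows that $\bW(\bc^k,\bc^l)\le C(l\tau)^{1/4}$ whenever $1\le l\le k\le2l$ and $l\tau\le1$. Summing over dyadic values of $l$ gives the second bound.
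\end{proof}

\subsection{Convergence to a weak solution}\label{ssec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V_{i,\tau}=-m_iF_i(\bc_\tau,\bmu_\tau)$ and $|V|_m^2=\sum_im_i^{-1}\|V_i\|_2^2$, so that $|V_\tau|_m^2=\Dd(\bc_\tau,\bmu_\tau)$. For $t\ge0$ we write $t_\tau=\tau\lceil t/\tau\rceil$. In Steps 1--4 the time $s$ is positive. When $\bc^0\in H^1$, these steps apply to $s=0$ as well, since $\Ee(\bc_\tau(0))=\Ee(\bc^0)<\infty$.

\emph{Step 1: compactness.} By \eqref{eq:sum} and Lemma \ref{lem:smoothing}, for $t\ge s$,
\be\label{eq:equi}
\Ee(\bc_\tau(t))\le C_s,\qquad\int_s^\infty|V_\tau|_m^2\,dr\le C_s,\qquad\bW^2(\bc_\tau(t+h),\bc_\tau(t))\le C_s(h+\tau)
\ee
for all $h\ge0$ and small $\tau$, with $C_s$ independent of $\tau$. The refined Arzel\`a-Ascoli theorem \cite[Proposition 3.3.1]{AGS} and a diagonal argument give a subsequence such that $\bc_\tau(t)\to\bc(t)$ for $\bW$, hence in $L^2$, for every $t>0$. We set $\bc(0)=\bc^0$. By Lemma \ref{lem:smoothing}, $\bc(t)\rightharpoonup\bc^0$ as $t\to0$. We may also assume that $V_\tau\rightharpoonup\widetilde V$ in every $L^2(Q_{s,T})$, and we put $V_i=\one_{\{c_i>0\}}\widetilde V_i$.

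Lemma \ref{lem:stab}(a) and Fatou's lemma show that $\int_s^\infty\Ss(\bc)\,dr<\infty$. By \eqref{eq:cubic-intro} and \eqref{eq:interp}, $\bc_\tau\to\bc$ in $L^2(s,T;H^1)$. After a last extraction, almost every $s>0$ therefore satisfies
\be\label{eq:good}
\Ee(\bc_\tau(s))\to\Ee(\bc(s)).
\ee

For $\phi\in C_c^\infty(\R^d)$, Taylor's formula in $\R^d$ and \eqref{eq:EL} give
\[
\Big|\int(c_i^n-c_i^{n-1})\phi+\tau m_i\int\sqrt{c_i^n}\,F_i(\bc^n,\bmu^n)\cdot\nabla\phi\Big|\le\frac{m_i}2\sup_{\R^d}|\nabla^2\phi|\;W_i^2(c_i^n,c_i^{n-1}).
\]
Summed over $s_\tau<n\tau\le t_\tau$, the right-hand side is $O(\tau)$ by \eqref{eq:step}. In the limit we obtain \eqref{eq:CE} for $(\bc,V)$. Since $\O$ is Lipschitz, this extends by density to all $\phi\in H^1$. Proposition \ref{prop:chain} thus applies to $(\bc,V)$.

\emph{Step 2: the discrete energy balance.} For $r=(n-1)\tau+\sigma$ with $0<\sigma\le\tau$, let $\widetilde\bc_\tau(r)$ be any minimizer of $\Ee+\frac1{2\sigma}\bW^2(\cdot,\bc^{n-1})$, and set $g_\tau(r)=\bW(\widetilde\bc_\tau(r),\bc^{n-1})/\sigma$. The numerator is nondecreasing in $\sigma$ by \cite[Lemma 3.1.2]{AGS}, so $g_\tau$ is measurable. De Giorgi's identity \cite[Theorem 3.1.4]{AGS}, summed over the time steps, reads
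\be\label{eq:DG}
\Ee(\bc_\tau(t))+\frac12\int_{s_\tau}^{t_\tau}|V_\tau|_m^2\,dr+\frac12\int_{s_\tau}^{t_\tau}g_\tau^2\,dr=\Ee(\bc_\tau(s)),\qquad s<t.
\ee
For fixed $r>0$, minimality gives $\Ee(\widetilde\bc_\tau(r))\le E_{n-1}$ and $\bW^2(\widetilde\bc_\tau(r),\bc^{n-1})\le2\tau E_{n-1}$. By \eqref{eq:equi}, $\widetilde\bc_\tau(r)\to\bc(r)$ in $L^2$. Lemma \ref{lem:EL} holds for every minimizer, so $g_\tau^2\ge\Ss(\widetilde\bc_\tau)$. Hence $\liminf g_\tau^2(r)\ge\Ss(\bc(r))$ by Lemma \ref{lem:stab}(a). The lower limits of the three terms on the left of \eqref{eq:DG} are therefore at least
\be\label{eq:three}
\Ee(\bc(t)),\qquad\frac12\int_s^t|\widetilde V|_m^2\,dr,\qquad\frac12\int_s^t\Ss(\bc)\,dr.
\ee
If $s$ satisfies \eqref{eq:good}, the sum of these three numbers is at most $\Ee(\bc(s))$.

\emph{Step 3: identification of the limit.} For a.e.\ $r$, let $\bmu(r)\in\Mm(\bc(r))$ realize $\Ss(\bc(r))$. Completing the square in \eqref{eq:chain}, we get
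\[
\Ee(\bc(t))+\frac12\int_s^t\big(|V|_m^2+\Ss(\bc)\big)dr=\Ee(\bc(s))+\int_s^t\sum_i\frac1{2m_i}\|V_i+m_iF_i(\bc,\bmu)\|_2^2\,dr.
\]
The last integrand is measurable, being equal to $\frac d{dt}\Ee(\bc)+\frac12(|V|_m^2+\Ss(\bc))$. Let $s$ satisfy \eqref{eq:good}. Since $|V|_m\le|\widetilde V|_m$, comparison with Step 2 forces
\[
\widetilde V_i=V_i=-m_iF_i(\bc,\bmu)\qquad\text{for a.e.\ time in }(s,t),
\]
and shows that the three numbers \eqref{eq:three} add up exactly to $\Ee(\bc(s))$. Consequently, each term on the left of \eqref{eq:DG} converges to the corresponding number in \eqref{eq:three}. As $s$ can be taken arbitrarily small, we conclude that $\Ee(\bc_\tau(t))\to\Ee(\bc(t))$ for every $t>0$, and that $V_\tau\to V$ strongly in every $L^2(Q_{s,T})$.

\emph{Step 4: strong convergence.} The functions $\Ee(\bc_\tau)$ are monotone, and their limit is continuous by Proposition \ref{prop:chain}. So they converge uniformly on $[s,T]$. If $r(\tau)\to r$ in $[s,T]$, then $\bc_\tau(r(\tau))\to\bc(r)$ in $L^2$ by \eqref{eq:equi}. The energies converge too, hence the convergence holds in $H^1$. Since $\bc\in C([s,T];H^1)$, this proves \eqref{eq:cv1}.

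Every subsequence has a further subsequence along which $V_\tau(r)\to V(r)$ in $L^2$ for a.e.\ $r\in(s,T)$, with $|V_\tau|_m^2$ dominated by a function in $L^1(s,T)$. Lemma \ref{lem:stab}(b) then applies at almost every time. In particular $\bmu$ is measurable. The bounds \eqref{eq:cubic} and \eqref{eq:bounds} and dominated convergence give \eqref{eq:cv2} and \eqref{eq:cv3}.

\emph{Step 5: the initial condition.} It remains to show that $\bc(t)\to\bc^0$ strongly in $L^2$ when $\bc^0\notin H^1$. For $s>0$, the proof of Theorem \ref{thm:energy} did not use continuity at time $0$, so its conclusions are available. Since $H$ is bounded on $[0,1]$ and $\|\Delta\bc\|_2^2\le C(C+\Ii(\bc))$, the identity \eqref{eq:entropy} shows that $\Delta\bc\in L^2(Q_{0,1})$. By \eqref{eq:interp}, the nonincreasing function $\Ee(\bc)^2$ is integrable on $(0,1)$. Hence $t\,\Ee(\bc(t))^2\to0$, that is,
\[
\|\bc(t)\|_{H^1}=o(t^{-1/4})\qquad\text{as }t\to0.
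\]
By \eqref{eq:CE}, \eqref{eq:EDE} and \eqref{eq:reg}, for $t\le1$,
\[
\|\bc(t)-\bc(t/2)\|_{(H^1)'}\le C\big(t\,\Ee(\bc(t/2))\big)^{1/2}\le Ct^{1/4}.
\]
A dyadic sum and the weak continuity at $0$ give $\|\bc(t)-\bc^0\|_{(H^1)'}\le Ct^{1/4}$. By the spectral theorem, $\bb(t)=P_{\sqrt t}\,\bc^0$ also satisfies $\|\bb(t)\|_{H^1}=o(t^{-1/4})$ and $\|\bb(t)-\bc^0\|_{(H^1)'}\le Ct^{1/4}$. Therefore
\[
\|\bc(t)-\bb(t)\|_2^2\le\|\bc(t)-\bb(t)\|_{H^1}\,\|\bc(t)-\bb(t)\|_{(H^1)'}\to0.
\]
Since $\bb(t)\to\bc^0$ in $L^2$, the pair $(\bc,\bmu)$ satisfies all the requirements of Definition \ref{def:weak}.
\end{proof}

\end{document}
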